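\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\H{\mathcal H^{n-1}}
\def\R{\mathbb R}
\def\G{\mathcal G}
\def\V{\mathcal V}
\def\e{\varepsilon}
\def\s{\sigma}
\def\pa{\partial}
\def\de{\delta}
\def\Om{\Omega}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Small droplets at complete wetting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the leading order energy and the location of small minimizers of the Gauss free energy when the contact angle vanishes somewhere on the wall of the container. In two nondegenerate situations we also find their shape, with uniform error bounds.
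\end{abstract}

\maketitle

\section{Introduction}

This paper is about a small amount of liquid in a container whose wall is, at least at one point, perfectly wettable. The container is a bounded connected open set $A\subset\R^n$, $n\ge2$, with boundary of class $C^3$. A droplet is a set of finite perimeter $E\subset A$. It wets the region $W(E)=\pa A\cap\pa^*E$, and its Gauss free energy is
\[
\G(E)=P(E;A)+\int_{W(E)}\s\,d\H+\int_E g\,.
\]
Here $g\in C^0(\overline A)$ is a potential, and $\s\in C^2(\pa A)$, $-1\le\s\le1$, is the relative adhesion coefficient. By Young's law the contact angle $\theta$ satisfies $\cos\theta=-\s$. We study the minimizers $E_m$ of
\begin{equation}\label{problem}
\gamma(m)=\inf\big\{\G(E):E\subset A\,,\ |E|=m\big\}
\end{equation}
as $m\to0^+$. General references on this problem are \cite{Finn} and \cite[Chapter 19]{Maggi}.

Under partial wetting, that is, when $|\s|<1$, small minimizers are well understood. Maggi and Mihaila \cite{MM} proved that they sit near a minimum point of $\s$, that they are close to spherical caps of radius comparable to $m^{1/n}$, and that $\gamma(m)$ is of order $m^{(n-1)/n}$. Neither the potential nor the curvature of the wall is seen at this order. For $\s=0$ and $g=0$, Fall \cite{Fall} showed that the next term drives minimizers to the maxima of the mean curvature $H_A$ of $\pa A$. Small drops in free space were treated by Figalli and Maggi \cite{FM}. All these results rest on a limit isoperimetric problem with a positive constant.

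That constant vanishes when $\min\s=-1$, the case of complete wetting, and the limit problem then has no minimizer. To our knowledge the small volume asymptotics of \eqref{problem} had not been determined in this case. The special choice $\s\equiv-1$, $g=0$ is classical in a different form. Then $\G(E)=P(A\setminus E)-P(A)$, so that $A\setminus E_m$ has least perimeter among the subsets of $A$ of volume $|A|-m$. Regularity and convexity of such sets are studied in \cite{GMT,SZ,ACC}; see also \cite{BDG} for large drops in convex potentials.

From now on we assume that
\[
Z=\{p\in\pa A:\s(p)=-1\}\ne\emptyset\,.
\]
The Hessian $\nabla^2\s(p)$ is nonnegative on $T_p\pa A$ at each $p\in Z$, and we set
\begin{equation}\label{lambda}
\lambda(p)=\tr\sqrt{\nabla^2\s(p)}-H_A(p)+g(p)\,,\qquad \Lambda=\min_Z\lambda\,,\qquad Z_0=\{\lambda=\Lambda\}\,.
\end{equation}
Here $H_A$ is the sum of the principal curvatures, positive when $A$ is a ball. We write $d(z)=\dist(z,\pa A)$, and $I_\de(Z)$ for the open $\de$-neighborhood of $Z$. Our first result shows that the energy is now linear in the volume, and that adhesion, curvature and potential all enter at leading order. It makes no assumption on the structure of $Z$.

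\begin{theorem}\label{thm energy}
We have $\gamma(m)/m\to\Lambda$ as $m\to0^+$. Moreover, there is a constant $C$, and for each $\de>0$ there is $m_\de>0$, such that every minimizer with $m\le m_\de$ satisfies
\[
E_m\subset I_\de(Z)\cap\big\{d\le C\,m^{2/(n+1)}\big\}\,,\qquad |E_m\setminus I_\de(Z_0)|\le\de\,m\,.
\]
\end{theorem}

To describe shapes, suppose that $Z_0=\{p\}$. Let $x=x(z)$ be the orthogonal projection of $z-p$ on $T_p\pa A\equiv\R^{n-1}$, and fix a small $\de_0=\de_0(A)>0$. The film of thickness $u=u(x)$ is the set
\[
D(u)=\big\{z\in A\cap B_{p,\de_0}:d(z)<u(x(z))\big\}\,.
\]
At an isolated nondegenerate point of $Z$, the droplet is an elliptic paraboloid of width $m^{1/(n+1)}$ and height $m^{2/(n+1)}$.

\begin{theorem}\label{thm point}
Let $\s\in C^3(\pa A)$ and let $g$ be Lipschitz. Assume that $Z_0=\{p\}$ and that $M=\sqrt{\nabla^2\s(p)}$ is invertible. Set $u_\tau(x)=(\tau-\frac12x\cdot Mx)^+$, and define $r>0$ by $\int u_{r^2}=m$. There are $C,m_0>0$ such that every minimizer with $m\le m_0$ satisfies
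\begin{equation}\label{sandwich}
D\big(u_{(1-Cr)r^2}\big)\subset E_m\subset D\big(u_{(1+Cr)r^2}\big)\,.
\end{equation}
Moreover, $|\gamma(m)-\Lambda m|\le C\,r\,m$.
\end{theorem}

In the interior of $Z$, the droplet is a flatter film, of width $m^{1/(n+3)}$ and height $m^{4/(n+3)}$, with a quartic profile.

\begin{theorem}\label{thm patch}
Let $\pa A$ be of class $C^5$ and let $g\in C^3(\overline A)$. Assume that $Z_0=\{p\}$, that $\s=-1$ in a neighborhood of $p$, and that the Hessian $Q$ of $(g-H_A)|_{\pa A}$ at $p$ is positive definite. Let $L$ be the positive definite solution of
\begin{equation}\label{L}
4L^2+2(\tr L)\,L=Q\,.
\end{equation}
Set $u_\tau(x)=\big[(\tau-\frac12x\cdot Lx)^+\big]^2$, and define $r>0$ by $\int u_{r^2}=m$. Then \eqref{sandwich} holds for every minimizer with $m$ small, and
\begin{equation}\label{expansion}
\gamma(m)=\Lambda\,m+\frac{2(n+3)}{n+5}\,(\tr L)\,r^2m+O(r^3m)\,.
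\end{equation}
\end{theorem}

\begin{remark}
Equation \eqref{L} has exactly one positive definite solution. It amounts to $L=\frac14(\sqrt{\ell^2+4Q}-\ell)$ with $\ell=\tr L$, and the trace of the right-hand side is positive and decreasing in $\ell\ge0$. With $\s\equiv-1$ and $g=0$, Theorem \ref{thm patch} describes the isoperimetric subsets of almost full volume of any smooth domain, convex or not, whose mean curvature has a unique nondegenerate maximum.
\end{remark}

\begin{remark}\label{remark scope}
The rate in Theorem \ref{thm point} is optimal; see Remark \ref{remark sharp}. We do not determine the shape at other kinds of points of $Z$, and we do not study the convergence of normals.
\end{remark}

Let us explain the ideas of the proofs. For small contact angles, capillarity is approximated by the functional of Alt and Caffarelli \cite{AC}; see \cite{CEL}. Near a zero of $1+\s$ on a flat wall, this approximation gives the left-hand side of the identity
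\[
\frac12\int|\nabla u|^2+\frac12\int_{\{u>0\}}|Mx|^2=(\tr M)\int u+\frac12\int_{\{u>0\}}|\nabla u+Mx|^2\,,
\]
valid for compactly supported $u\ge0$. This is the analogue of the factorization of the harmonic oscillator. Accordingly, \eqref{lambda} has the form of the lower bounds of Melin \cite{Melin} and of the semiclassical harmonic approximation \cite{Simon}.

Minimizers are not known in advance to be graphs, so we argue directly on sets. We use the classical comparison of $\G$ with the flux of a vector field \cite{Finn}. The field for Theorem \ref{thm energy} is built from $\nabla\s$ by means of Glaeser's inequality for nonnegative functions \cite{Glaeser}, and this is what allows $Z$ to be arbitrary.

The two shape theorems need different arguments. In Theorem \ref{thm patch} the pressure of the model films increases with their size, and a comparison argument suffices. (For $Q$ a multiple of the identity, these films are the Smyth--Hill profiles of the thin film equation \cite{SH}.) In Theorem \ref{thm point} all the model paraboloids have the same pressure, so that comparison gives no information. We first prove an $L^1$-stability inequality with linear dependence on the tilt of the interface relative to the paraboloids. We then run a De Giorgi type argument in boxes whose height is as small as the error we are after. This passes from $L^1$ to uniform closeness with no loss in the rate.

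Section \ref{section model} contains these two model results, Section \ref{section concentration} proves Theorem \ref{thm energy}, and Section \ref{section shape} proves Theorems \ref{thm point} and \ref{thm patch}.

\medskip
\noindent{\bf Sets}: We use the notation and the basic theory of sets of finite perimeter from \cite{Maggi}. Inclusions are meant up to null sets, and $t^\pm=\max\{\pm t,0\}$. The letters $c$ and $C$ denote positive constants independent of $m$ and of the minimizer. For $v\in BV(\R^{n-1}\times\R)$ and $\alpha,\beta>0$, the Sobolev inequality and a linear change of variables give
\begin{equation}\label{sobolev}
(\alpha^{n-1}\beta)^{1/n}\,\|v\|_{L^{n/(n-1)}}\le C(n)\big(\alpha\,|D_yv|(\R^n)+\beta\,|D_sv|(\R^n)\big)\,,
\end{equation}
where $(y,s)$ are the variables of $\R^{n-1}\times\R$.

\medskip
\noindent{\bf The wall}: We fix $t_0>0$ such that $d$ is of class $C^3$ on $\overline A\cap\{d\le t_0\}$. On this collar, $\pi$ is the projection on $\pa A$, $N=\nabla d$, and $v^\top=v-(v\cdot N)N$. On $\pa A$ we have $N=-\nu_A$ and $\Delta d=-H_A$. When working near a point $p\in\pa A$ we take $p=0$ and $N(p)=e_n$, so that $z=(x,z_n)$. Then $N=e_n+O(|z|)$, and the map $z\mapsto(x,d(z))$ has Jacobian $N_n=1+O(|z|^2)$.

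\section{Some properties of paraboloids}\label{section model}

Fix a positive definite matrix $M$ and a number $T\ge2$. In this section constants depend on $n$, $M$ and $T$. We set
\[
\psi(y)=\tfrac12\,y\cdot My\,,\qquad \Om=\{(y,s):s>\psi(y)\}\,,\qquad K_\tau=\Om\cap\{s<\tau\}\,.
\]
These coordinates will straighten the model interfaces, at the price of bending the wall into $\pa\Om$. For a set of finite perimeter $F\subset K_T$ we write $\nu_F=(\xi,\zeta)\in\R^{n-1}\times\R$, and define
\[
\V(F;U)=\int_{\Om\cap U\cap\pa^*F}\big(|\xi|+\zeta^-\big)\,d\H\,,\qquad \V(F)=\V(F;\R^n)\,.
\]

\subsection{A stability inequality}

The functional $\V$ vanishes on the sets $K_\tau$, and it controls the distance from them linearly.

\begin{proposition}\label{prop stability}
If $F\subset K_T$, then $|F\Delta K_1|\le C\big(\V(F)+\big||F|-|K_1|\big|\big)$.
\end{proposition}

\begin{proof}
Call $\de$ the quantity in brackets. We may assume that it is small. Let $F_s\subset O_s=\{\psi<s\}$ be the horizontal slices of $F$, and let $j(y)$ be the positive variation of $s\mapsto1_F(y,s)$ on $(\psi(y),\infty)$. By slicing,
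\[
\int_0^\infty P(F_s;O_s)\,ds+\int_{\R^{n-1}}j(y)\,dy=\V(F)\le\de\,.
\]
Let $\beta(s)$ be the fraction of $O_{1/2}$ covered by $F_s$. For a.e.\ $1/2<s<s'$ we have $\beta(s')\le\beta(s)+C\de\le\beta(s)+1/4$. Let $\tau$ be the essential supremum of $\{s>1/2:\beta(s)>1/2\}$, with $\tau=1/2$ if this set is null. Then $\beta\ge1/4$ a.e.\ on $(1/2,\tau)$, and $\beta\le1/2$ a.e.\ on $(\tau,T)$.

For $1/2<s<T$, the Poincar\'e inequality in $O_s$ gives
\[
\H(F_s)\,\H(O_s\setminus F_s)\le C\,P(F_s;O_s)\,.
\]
The first factor is bounded below when $s<\tau$, and the second one when $s>\tau$. Integrating in $s$, we find
\begin{equation}\label{upper part}
|(F\Delta K_\tau)\setminus K_{1/2}|\le C\de\,.
\end{equation}
In particular $|K_1|\le|K_\tau|+C\de$, so that $\tau\ge3/4$.

If the vertical line over $y\in O_{1/2}$ meets $K_{1/2}\setminus F$ in positive length, then either $j(y)\ge1$, or $F$ misses almost all of $\{y\}\times(1/2,3/4)$. By \eqref{upper part}, the set of such $y$ has measure at most $C\de$. Hence $|F\Delta K_\tau|\le C\de$. Finally, $|K_\tau\Delta K_1|=\big||K_\tau|-|K_1|\big|\le C\de$.
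\end{proof}

\subsection{An improved closeness theorem}

For $\tau\in[1/2,T]$ we consider the two pairs
\begin{equation}\label{pairs}
(G,U)=\big(F\setminus K_\tau,\ \{s>\tau\}\big)\,,\qquad (G,U)=\big(K_\tau\setminus F,\ \{s<\tau\}\big)\,,
\end{equation}
and we set $w(G)=\H(\pa\Om\cap\pa^*G)$.

\begin{proposition}\label{prop improved}
For each $b\ge1$ there are $\e_0,C>0$ with the following property. Let $0<\e\le\e_0$, and let $F\subset K_T$ satisfy $\big||F|-|K_1|\big|\le b\,\e$. Assume that
\begin{equation}\label{hypothesis}
k\,\V(F;U)\le b\,\e\,\big(|G|+w(G)\big)+b\,k^2\int_{\Om\cap U\cap\pa^*F}\zeta^+\,d\H
\end{equation}
for every $k\in(0,1]$, every $\tau\in[1/2,T]$, and both pairs in \eqref{pairs}. Then $K_{1-C\e}\subset F\subset K_{1+C\e}$.
\end{proposition}

\begin{proof}
For either pair, write $V=V(\tau)=|G|$, $w=w(G)$ and $\V=\V(F;U)$, and let $J$ be the integral in \eqref{hypothesis}. For a.e.\ $\tau$, the reduced boundary of $G$ consists of three parts:
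\begin{itemize}
\item the set $\Om\cap U\cap\pa^*F$, with normal $\nu_F$ for the first pair and $-\nu_F$ for the second;
\item a subset of $\pa\Om$ of measure $w$, with normal $(My,-1)/\sqrt{1+|My|^2}$;
\item a subset of $\{s=\tau\}$ of measure $a=|V'(\tau)|$.
\end{itemize}
We only use such values of $\tau$, for which moreover $\H(\pa^*F\cap\{s=\tau\})=0$.

\medskip\noindent{\it Step one}: We claim that
\begin{equation}\label{trace}
w\le C(\V+V)\,,\qquad J\le\V+w+a\,.
\end{equation}
The second bound is the divergence theorem on $G$ for the field $e_n$. For the first bound we use the field $(y,0)$ with the first pair, and the field $(y,s-\tau)$ with the second. Both fields are tangent to $\{s=\tau\}$ and have bounded divergence. On $\pa\Om\cap\pa^*G$ their scalar products with $(My,-1)$ are $2s\ge1$ and $s+\tau\ge1/2$, respectively. Their inward flux densities on $\Om\cap U\cap\pa^*F$ are $-y\cdot\xi$ and $y\cdot\xi-(\tau-s)\zeta$, and both are at most $C(|\xi|+\zeta^-)$. This proves \eqref{trace}.

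Inserting \eqref{trace} in \eqref{hypothesis} gives $k\V\le C(\e+k^2)(\V+V)+Ck^2a$. Hence there is $C_1\ge 1$ such that
\begin{equation}\label{caccioppoli}
\V\le C\Big(\frac\e k+k\Big)V+C\,k\,a\qquad\text{whenever } C_1\e\le k\le\frac1{C_1}\,.
\end{equation}

\medskip\noindent{\it Step two}: We show that
\begin{equation}\label{L1}
|F\Delta K_1|\le C_2\,\e\,.
\end{equation}
Pick $\tau\in(1,1+\e)$ and add \eqref{caccioppoli} for the two pairs. Since $a\le C$, Proposition \ref{prop stability} yields
\[
\V(F)\le C\Big(\frac\e k+k\Big)\big(\V(F)+\e\big)+Ck\,.
\]
Choose $k$ to be a large fixed multiple of $\e$, and then $\e_0$ small. We get $\V(F)\le C\e$, and Proposition \ref{prop stability} gives \eqref{L1}.

\medskip\noindent{\it Step three}: Let $k$ be in the range of \eqref{caccioppoli}. By \eqref{trace} and \eqref{caccioppoli},
\[
|D_y1_G|(\R^n)+k\,|D_s1_G|(\R^n)\le\V+kJ+2w+ka\le C(V+ka)\,.
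\]
Thus, by \eqref{sobolev}, for a constant $C_3$ independent of $k$,
\[
k^{1/n}\,V^{(n-1)/n}\le C_3\big(V+k\,|V'|\big)\,.
\]
Now take $k=\max\{C_1,(2C_3)^nC_2\}\,\e$. Consider the first pair for $\tau\ge1$, and the second pair for $\tau\le1$. In both cases \eqref{L1} gives $V^{1/n}\le k^{1/n}/(2C_3)$, so the term $C_3V$ can be absorbed. Therefore
\[
\big|(V^{1/n})'\big|\ge\frac{k^{1/n}}{2nC_3\,k}\qquad\text{a.e.\ on }\{V>0\}\,.
\]
Since $V$ is monotone and Lipschitz, it vanishes at $\tau=1+nk$ for the first pair, and at $\tau=1-nk$ for the second.
\end{proof}

\section{Concentration at the perfectly wettable set}\label{section concentration}

Given a Lipschitz field $X$ on $\overline A$ with $|X|\le1$, we set
\[
h_X=\Div X+g\,,\qquad e_X(E;U)=\int_{A\cap U\cap\pa^*E}(1-X\cdot\nu_E)\,d\H\ge0\,.
\]
By the divergence theorem,
\begin{equation}\label{identity}
\G(E)=\int_Eh_X+e_X(E;A)+\int_{W(E)}(\s-X\cdot\nu_A)\,d\H\,.
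\end{equation}
Fields defined only on the relevant part of $\overline A$ are tacitly extended by means of a cutoff function. If $X=\s\nu_A$ on $\pa A$, then \eqref{identity} and Reshetnyak's theorem show that $\G$ is lower semicontinuous in $L^1$. Since $P(E;A)\le\G(E)+C$, minimizers in \eqref{problem} exist.

Let $D\subset A$ be an open set of finite perimeter such that $A\cap\pa D$ is a $C^1$-hypersurface with outer normal $X$. The formulas for the reduced boundaries of intersections and unions \cite[Theorem 16.3]{Maggi} give $e_X(E\cap D;A)=e_X(E;D)$ and $e_X(E\cup D;A)=e_X(E;A\setminus\overline D)$. Hence
\begin{align}
\G(E)-\G(E\cap D)&=e_X(E;A\setminus D)+\int_{E\setminus D}h_X+\int_{W(E\setminus D)}(\s-X\cdot\nu_A)\,,\label{cut}\\
\G(E)-\G(E\cup D)&=e_X(E;\overline D)-\int_{D\setminus E}h_X-\int_{W(D\setminus E)}(\s-X\cdot\nu_A)\,.\label{fill}
\end{align}

We shall apply these identities to paraboloids. Given $p\in\pa A$ and a positive definite matrix $R$, we set, near $p$,
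\[
\Phi_R=d+\tfrac12\,x\cdot Rx\,,\qquad X_R=\frac{\nabla\Phi_R}{|\nabla\Phi_R|}\,,\qquad D^R_\tau=A\cap B_{p,\de_0}\cap\{\Phi_R<\tau\}\,.
\]
Since $\nabla\Phi_R=N+(Rx,0)$ and $N\cdot(Rx,0)=O(|z|^2)$, we have, uniformly for bounded $R$,
\begin{equation}\label{XR}
X_R\cdot\nu_A=-1+\tfrac12|Rx|^2+O(|x|^4)\ \text{ on }\pa A\,,\qquad \Div X_R=\tr R-H_A(p)+O(|z|)\,.
\end{equation}
The first consequence is a bound on the cost of adding volume to an arbitrary set.

\begin{lemma}\label{lemma fill}
For each $\e>0$ there is $m_0>0$ such that, if $F\subset A$ and $|F|\le m\le m_0$, then
\[
\gamma(m)\le\G(F)+(\Lambda+\e)(m-|F|)\,.
\]
\end{lemma}

\begin{proof}
Take $p\in Z_0$, $M=\sqrt{\nabla^2\s(p)}$, and $R=M+\eta\,\mathrm{Id}$ with $\eta=\e/n$. We have $\s=-1+\frac12|Mx|^2+o(|x|^2)$. So \eqref{XR} shows that $\s\le X_R\cdot\nu_A$ and $h_{X_R}\le\Lambda+\e$ near $p$. By continuity there is $\tau\ge0$ with $|F\cup D^R_\tau|=m$. Since $|D^R_\tau|\le m_0$, this set lies as close to $p$ as we wish. Now apply \eqref{fill}.
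\end{proof}

The matching lower bound needs a field adapted to the whole of $Z$.

\begin{lemma}\label{lemma field}
For each $\e>0$ there is a Lipschitz field $X$ on $\overline A\cap\{d\le t_0\}$, of class $C^1$ near $Z$, such that
\[
X\cdot\nu_A\le\s\ \text{ on }\pa A\,,\qquad h_X\ge\lambda-\e\ \text{ on }Z\,,\qquad |X|\le1\,,
\]
with $|X(z)|=1$ only if $\pi(z)\in Z$. Moreover, $X(z)=N(z)$ whenever $\pi(z)\in Z$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1/2)$. By approximating $\nabla^2\s+\frac12\eta^2\,\mathrm{Id}$, we find a $C^1$ field $S$ of symmetric endomorphisms of $T\pa A$ such that
\[
\nabla^2\s<S<\nabla^2\s+\eta^2\,\mathrm{Id}\qquad\text{on }Z\,.
\]
In particular $S$ is positive definite near $Z$.

Let $q\in\pa A$ be close to $Z$, so that $v=-S(q)^{-1}\nabla\s(q)$ is small. Let $\rho:[0,1]\to\pa A$ be the geodesic with $\rho(0)=q$ and $\rho'(0)=v$. By compactness of $Z$ and the strict inequality $\nabla^2\s<S$, we have $(\s\circ\rho)''\le v\cdot S(q)v$ on $[0,1]$. Since $\s(\rho(1))\ge-1$, Taylor's formula gives Glaeser's inequality in the form
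\[
|S^{-1/2}\nabla\s|^2\le2(1+\s)\qquad\text{near }Z\,.
\]

Let $\chi\in C^1(\pa A;[0,1])$ be equal to $1$ near $Z$, and supported where this inequality holds and $1+\s\le2\eta$. The tangent field $Y=(1-\eta)\chi\,S^{-1/2}\nabla\s$ vanishes on $Z$ and on $\{\s\ge0\}$, and
\[
|Y|^2\le(1-\eta)(1-\s^2)\qquad\text{on }\pa A\,.
\]
We define $X=(\s^-\circ\pi)\,N+Y\circ\pi$. As the two terms are orthogonal, all the assertions follow, except the one on $h_X$.

At a point of $Z$, let $s_i\ge0$ be the eigenvalues of $\nabla^2\s$. There $\Div X=-H_A+(1-\eta)\tr(S^{-1/2}\nabla^2\s)$. By operator monotonicity of the square root,
\[
\tr(S^{-1/2}\nabla^2\s)\ge\sum_i\frac{s_i}{\sqrt{s_i+\eta^2}}\ge\sum_i\big(\sqrt{s_i}-\eta\big)\,.
\]
It remains to take $\eta$ small.
\end{proof}

\begin{proposition}\label{prop lower}
Let $\varphi\in C^0(\overline A)$ satisfy $\varphi<\lambda$ on $Z$. Then $\G(E)\ge\int_E\varphi$ for every $E\subset A$ of sufficiently small volume.
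\end{proposition}

\begin{proof}
Take the field of Lemma \ref{lemma field} with $\e<\min_Z(\lambda-\varphi)$, multiply it by $(1-d^2/t_0^2)^+$, and call the result $X$. This changes neither the field nor its divergence on $\pa A$, and now $|X|<1$ on $\overline A\setminus Z$. So there are $\kappa,\de>0$ such that $h_X\ge\varphi+\kappa$ on $I_{2\de}(Z)$ and $|X|\le1-\kappa$ outside $I_\de(Z)$. By \eqref{identity},
\[
\G(E)-\int_E\varphi\ge\kappa\,|E|+\kappa\,P\big(E;A\setminus I_\de(Z)\big)-C\,|E\setminus I_{2\de}(Z)|\,.
\]
Let $\chi$ be a Lipschitz cutoff function equal to $0$ on $I_\de(Z)$ and to $1$ outside $I_{2\de}(Z)$. H\"older's inequality and the Sobolev inequality in $A$, applied to $\chi1_E$, give
\[
|E\setminus I_{2\de}(Z)|\le C\,|E|^{1/n}\Big(|E|+P\big(E;A\setminus I_\de(Z)\big)\Big)\,.
\]
The claim follows.
\end{proof}

The next two lemmas turn bounds in volume into inclusions.

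\begin{lemma}\label{lemma near Z}
For each $\de>0$, we have $E_m\subset I_\de(Z)$ if $m$ is small enough.
\end{lemma}

\begin{proof}
Let $z\in\overline A\setminus I_\de(Z)$. For $\rho<\de/2$, set $G=E_m\cap B_{z,\rho}$ and $V(\rho)=|G|$. Let $X$ be as in the previous proof, so that $|X|\le1-c$ on $B_{z,\de/2}$, with $c$ depending on $\de$. By \eqref{identity} and the relative isoperimetric inequality in $A$,
\[
\G(G)\ge c\,V^{(n-1)/n}-C\,V\,.
\]
For a.e.\ $\rho$ we have $\G(G)+\G(E_m\setminus G)=\G(E_m)+2V'$. So Lemma \ref{lemma fill}, applied to $E_m\setminus G$, gives $\G(G)\le2V'+CV$. For $m$ small, it follows that $(V^{1/n})'\ge c$ a.e.\ on $\{V>0\}$. Since $V\le m$, this forces $V(\de/4)=0$.
\end{proof}

\begin{lemma}\label{lemma confinement}
For each $b\ge1$ there is $K>0$ with the following property. Let $K\,m^{2/(n+1)}\le T\le1/K$. Let $\Psi$ be a $C^1$-function on a relatively open set $U\subset\overline A\cap\{d<t_0\}$ which contains the support of $1_{E_m}$. Assume that
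\[
|\nabla\Psi-N|\le b\sqrt T\ \text{ on }\{T<\Psi<2T\}\,,\qquad 1+\s\ge\frac Tb\ \text{ on }\pa A\cap\{\Psi>T\}\,.
\]
Then $E_m\subset\{\Psi\le2T\}$.
\end{lemma}

\begin{proof}
{\it Step one}: If $G\subset A\cap\{d<t_0\}$ and $T\le1$, then
\begin{equation}\label{thin}
T^{(n+1)/2n}\,|G|^{(n-1)/n}\le C\int_{\pa^*G}\big(\sqrt T\,|\nu_G^\top|+T\big)\,d\H+C\,|G|\,.
\end{equation}
To see this, take a finite atlas of $\pa A$ and a subordinate partition of unity $\{\chi_j\}$. Use as coordinates $y$, the coordinates of $\pi(z)$, and $s=d(z)$. The vectors $\pa_{y_i}$ are orthogonal to $N$. So \eqref{thin} follows by applying \eqref{sobolev} to $(\chi_j\circ\pi)1_G$, with $\alpha=\sqrt T$ and $\beta=T$, and summing over $j$.

\medskip\noindent{\it Step two}: For $\tau\in(T,2T)$, let $G=E_m\cap\{\Psi>\tau\}$ and $V(\tau)=|G|$. By the coarea formula, for a.e.\ $\tau$ the part of $\pa^*G$ contained in $\{\Psi=\tau\}$ has measure at most $-2V'$.

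Set $\kappa=T/2b$ and $X=(1-\kappa)N$. For every unit vector $\nu$,
\[
1-X\cdot\nu\ge\tfrac14|\nu^\top|^2+\kappa\ge c\big(\sqrt T\,|\nu^\top|+T\big)\,.
\]
On $W(G)$ we have $\s-X\cdot\nu_A\ge\kappa$ and $\nu_G^\top=0$. On $\{\Psi=\tau\}$, the vector $\nu=\nabla\Psi/|\nabla\Psi|$ satisfies $1-X\cdot\nu\le CT$ and $|\nu^\top|\le C\sqrt T$. Subtracting \eqref{identity} for $E_m\setminus G$ from \eqref{identity} for $E_m$, we therefore get
\[
\G(E_m)-\G(E_m\setminus G)\ge c\int_{\pa^*G}\big(\sqrt T\,|\nu_G^\top|+T\big)\,d\H-CV+CTV'\,.
\]
The left-hand side is at most $CV$, by Lemma \ref{lemma fill}. So \eqref{thin} gives
\[
T^{(n+1)/2n}\,V^{(n-1)/n}\le C\,(V-TV')\,.
\]
Since $V^{1/n}\le m^{1/n}\le(T/K)^{(n+1)/2n}$, the term $CV$ can be absorbed if $K$ is large. If $V(2T)>0$, integration over $(T,2T)$ yields $m^{1/n}\ge c\,T^{(n+1)/2n}$. This is false for $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm energy}]
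Fix $\de>0$. There is a continuous function $\chi\ge0$ on $\overline A$ with $\chi\le\lambda-\Lambda$ on $Z$ and $\chi\ge c_\de>0$ outside $I_\de(Z_0)$; a small multiple of the distance from $I_{\de/2}(Z_0)$ will do. Apply Proposition \ref{prop lower} with $\varphi=\Lambda-\e+\chi$, and Lemma \ref{lemma fill} with $F=\emptyset$. For each $\e>0$ and all small $m$, we get
\[
(\Lambda-\e)\,m+c_\de\,|E_m\setminus I_\de(Z_0)|\le\gamma(m)\le(\Lambda+\e)\,m\,.
\]
This proves that $\gamma(m)/m\to\Lambda$, and also the bound on $|E_m\setminus I_\de(Z_0)|$. The inclusion follows from Lemma \ref{lemma near Z}, and from Lemma \ref{lemma confinement} with $\Psi=d$.
\end{proof}

\section{Convergence to the ideal droplets}\label{section shape}

\subsection{An isolated point of complete wetting}

\begin{proof}[Proof of Theorem \ref{thm point}]
We write $E=E_m$, $\Phi=\Phi_M$, $X=X_M$ and $D_\tau=D^M_\tau=D(u_\tau)$. With the notation of Section \ref{section model}, $m=|K_1|\,r^{n+1}$.

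\medskip\noindent{\it Step one}: We show that $E\subset D_{Tr^2}$ for a constant $T\ge2$.

The point $p$ is isolated in $Z$. So $Z'=Z\setminus\{p\}$ is compact, and $\lambda\ge\Lambda+3\kappa$ on $Z'$ for some $\kappa>0$. By Lemma \ref{lemma near Z}, for any small fixed $\de$ we can write $E=E'\cup E''$, with $E'\subset B_{p,\de}$ and $E''\subset I_\de(Z')$. These two sets are at positive distance, so $\G(E)=\G(E')+\G(E'')$. Proposition \ref{prop lower}, with $\varphi=\Lambda+2\kappa$ near $Z'$, gives $\G(E'')\ge(\Lambda+2\kappa)|E''|$. Lemma \ref{lemma fill}, applied to $E'$, gives $\G(E'')\le(\Lambda+\kappa)|E''|$. Thus $|E''|=0$.

Near $p$ we have $|\nabla\Phi-N|=|Mx|\le C\sqrt\Phi$, and $1+\s\ge c\,\Phi$ on $\pa A$. The claim follows from Lemma \ref{lemma confinement} with $\Psi=\Phi$.

\medskip\noindent{\it Step two}: We show that, for every $F\subset D_{Tr^2}$,
\begin{equation}\label{multiplier}
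\G(E)-\Lambda|E|\le\G(F)-\Lambda|F|+C\,r\,\big||F|-m\big|\,.
\end{equation}
There is $C_0$ such that the ball $B_{p,C_0r}$ contains $D_{Tr^2}$, as well as every $D^R_\tau$ of volume at most $m$ with $M\le R\le2M$. Let $R_\pm=M\pm C_1r\,\mathrm{Id}$. We now have $\s=-1+\frac12|Mx|^2+O(|x|^3)$. By \eqref{XR}, if $C_1$ is large and $m$ is small, then in this ball
\[
X_{R_-}\cdot\nu_A\le\s\le X_{R_+}\cdot\nu_A\,,\qquad |h_{X_{R_\pm}}-\Lambda|\le Cr\,.
\]
If $|F|\le m$, choose $\tau$ with $|F\cup D^{R_+}_\tau|=m$ and use \eqref{fill}. If $|F|>m$, choose $\tau$ with $|F\cap D^{R_-}_\tau|=m$ and use \eqref{cut}. In both cases \eqref{multiplier} follows from the minimality of $E$.

Taking $F=\emptyset$ gives $\gamma(m)\le(\Lambda+Cr)m$. The bound $\gamma(m)\ge(\Lambda-Cr)m$ is \eqref{identity} for $X_{R_-}$.

\medskip\noindent{\it Step three}: On $D_{Tr^2}$ we have $|h_X-\Lambda|\le Cr$, and on $W(D_{Tr^2})$ we have $|\s-X\cdot\nu_A|\le Cr^3$. Let $D=D_{\tau r^2}$ with $\tau\le T$. We combine \eqref{multiplier} with \eqref{cut} for $F=E\cap D$, and with \eqref{fill} for $F=E\cup D$. The terms containing $\Lambda$ cancel, and we are left with
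\begin{equation}\label{excess}
\begin{split}
e_X(E;A\setminus D)&\le Cr\,|E\setminus D|+Cr^3\,\H\big(W(E\setminus D)\big)\,,\\
e_X(E;D)&\le Cr\,|D\setminus E|+Cr^3\,\H\big(W(D\setminus E)\big)\,.
\end{split}
\end{equation}

\medskip\noindent{\it Step four}: We change variables by $(y,s)=\Theta(z)=(x/r,\Phi(z)/r^2)$. This map sends $D_{\tau r^2}$ onto $K_\tau$ and the wall into $\pa\Om$. Its Jacobian is $r^{-n-1}N_n$, with $1-Cr^2\le N_n\le1$. So $F=\Theta(E)\subset K_T$ satisfies $\big||F|-|K_1|\big|\le Cr^2$. The right-hand sides in \eqref{excess} are at most $Cr^{n+2}(|G|+w(G))$, where $G$ is as in \eqref{pairs}.

Write $\nu_F=(\xi,\zeta)$ and $v=r\,(\xi,0)+\zeta\,\nabla\Phi$. By \cite[Proposition 17.1]{Maggi}, the measure $\nu_E\,d\H$ on $\pa^*E$ corresponds to $r^{n-1}N_n^{-1}\,v\,d\H$ on $\pa^*F$. Setting $q=X\cdot v$, we get
\[
e_X\big(E;\Theta^{-1}(U)\big)\ge r^{n-1}\int_{\Om\cap U\cap\pa^*F}(|v|-q)\,d\H\,.
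\]
Let $v^\perp=v-qX$. Since $X$ is parallel to $\nabla\Phi$ and $X=e_n+O(r)$,
\[
|v^\perp|\ge\frac r2\,|\xi|\,,\qquad \big|q-|\nabla\Phi|\,\zeta\big|\le Cr^2|\xi|\,.
\]
For $k\in(0,1]$ we have
\[
|v|-q\ge rk\,\big(|v^\perp|+q^-\big)-r^2k^2\,q^+\,.
\]
This is clear if $q<0$. If $q\ge0$, it holds because the vector $(rk,1-r^2k^2)$ has length at most one. Hence, for $r$ small,
\[
\frac{|v|-q}{r^2}\ge\frac k4\big(|\xi|+\zeta^-\big)-2k^2\,\zeta^+\,.
\]
Dividing \eqref{excess} by $r^{n+1}$, we see that $F$ satisfies \eqref{hypothesis} with $\e=r$ and a constant $b$. Proposition \ref{prop improved} gives $K_{1-Cr}\subset F\subset K_{1+Cr}$, which is \eqref{sandwich}.
\end{proof}

\begin{remark}\label{remark sharp}
The factors $1\pm Cr$ in Theorem \ref{thm point} cannot be replaced by $1\pm o(r)$. Let $A$ coincide with $\{z_n>0\}$ near the origin, and set
\[
\phi(x)=\tfrac12|x|^2+x_1^3\,,\qquad X=\frac{(\nabla\phi,1)}{\sqrt{1+|\nabla\phi|^2}}\,.
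\]
Choose smooth data with $\s=-X\cdot e_n$ and $g=-\Div X$ near the origin, and with $\s>-1$ away from the origin. Then $Z=\{0\}$ and $M=\mathrm{Id}$. By \eqref{identity}, $\G(E)=e_X(E;A)\ge0$ for all sets $E$ near the origin, and small minimizers are such sets by Theorem \ref{thm energy}. So the sets $D(\tau-\phi)$, which have zero energy, are minimizers for $\tau$ small. Along their contact lines, $\frac12|x|^2$ oscillates by an amount comparable to $\tau^{3/2}$, that is, to $r^3$.
\end{remark}

\subsection{A perfectly wettable patch}

\begin{proof}[Proof of Theorem \ref{thm patch}]
We write $E=E_m$, $D_\tau=D(u_\tau)$, $\ell=\tr L$ and $\mu(\tau)=\Lambda+2\ell\tau$. Now $m$ is a constant multiple of $r^{n+3}$, and we only consider $0\le\tau\le2r^2$. Define $\tau_m$ by $|D_{\tau_m}|=m$. Since $|D_\tau|=(1+O(r^2))\int u_\tau$, we have $\tau_m=r^2+O(r^4)$.

\medskip\noindent{\it Step one}: We construct a field $X_\tau$ adapted to $D_\tau$. The function $u_\tau$ is of class $C^{1,1}$, with $|\nabla u_\tau|\le Cr^3$ and $|\nabla^2u_\tau|\le Cr^2$. By \eqref{L},
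\begin{equation}\label{obstacle}
\begin{aligned}
-\Delta u_\tau+\tfrac12\,x\cdot Qx&=2\ell\tau&&\text{on }\{u_\tau>0\}\,,\\
\tfrac12\,x\cdot Qx&\ge2\ell\tau+2|Lx|^2&&\text{on }\{u_\tau=0\}\,.
\end{aligned}
\end{equation}
Near $p$ we have $\lambda=g-H_A$ on $\pa A$, so that
\begin{equation}\label{taylor}
\Delta d+g=\Lambda+\tfrac12\,x\cdot Qx+O(|x|^3+d)\,.
\end{equation}
Fix $\de>0$ so small that $\pi(\overline A\cap B_{p,2\de})\subset Z$, and that the cubic error in \eqref{taylor} is at most $2|Lx|^2$ on $B_{p,\de}$. On $Z\setminus B_{p,\de/2}$ we have $\lambda\ge\Lambda+3\kappa$ for some $\kappa>0$. Let $X$ be given by Lemma \ref{lemma field} with $\e=\kappa$. Then $X=N$ on $B_{p,2\de}$, and there is $\de'>0$ such that $h_X\ge\Lambda+\kappa$ on $I_{\de'}(Z)\setminus B_{p,\de}$.

On the collar $\{d\le\de/4\}$ we define
\[
X_\tau=\frac{N-(\nabla u_\tau,0)}{|N-(\nabla u_\tau,0)|}\ \text{ in }B_{p,\de}\,,\qquad X_\tau=X\ \text{ elsewhere}\,.
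\]
For $m$ small this field is Lipschitz, and it is the outer normal of $D_\tau$ along $A\cap\pa D_\tau$. Moreover, $X_\tau\cdot\nu_A\ge-1=\s$ on $W(D_\tau)$, and $X_\tau\cdot\nu_A\le\s$ on the rest of $\pa A$.

In $B_{p,\de}\cap\{u_\tau>0\}$ we have $|N-(\nabla u_\tau,0)|=1+O(r^3)$, $N=e_n+O(r+d)$ and $(\nabla^2d)N=0$. Therefore $\Div X_\tau=\Delta d-\Delta u_\tau+O(r^3+d)$ there. Using \eqref{obstacle} and \eqref{taylor}, we conclude that
\[
h_{X_\tau}\le\mu(\tau)+Cr^3\ \text{ in }D_\tau\,,\qquad h_{X_\tau}\ge\mu(\tau)-C(r^3+d)\ \text{ a.e.\ in }I_{\de'}(Z)\cap\{d\le\de/4\}\,.
\]
By \eqref{fill} and \eqref{cut}, for $F\subset I_{\de'}(Z)\cap\{d\le t\}$ with $t\le\de/4$,
\begin{align}
\G(F\cup D_\tau)&\le\G(F)+\big(\mu(\tau)+Cr^3\big)\,|D_\tau\setminus F|\,,\label{fill2}\\
\G(F\cap D_\tau)&\le\G(F)-\big(\mu(\tau)-C(r^3+t)\big)\,|F\setminus D_\tau|\,.\label{cut2}
\end{align}

\medskip\noindent{\it Step two}: We prove \eqref{sandwich}. By Theorem \ref{thm energy}, we can apply \eqref{fill2} and \eqref{cut2} to subsets of $E$, with $t=Cm^{2/(n+1)}=o(r^2)$.

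Let $\tau>\tau_m$, and choose $\tau'\le\tau_m$ such that $(E\cap D_\tau)\cup D_{\tau'}$ has volume $m$. Comparing this set with $E$, we obtain
\[
0\le\big(2\ell(\tau_m-\tau)+C(r^3+t)\big)\,|E\setminus D_\tau|\,.
\]
The choice $\tau=2r^2$ shows that $E\subset D_{2r^2}$. We may then take $t=4r^4$, and the same inequality gives $E\subset D_{\tau_m+Cr^3}$.

Now let $\tau<\tau_m$, and choose $\tau'\in[\tau_m,2r^2]$ such that $(E\cup D_\tau)\cap D_{\tau'}$ has volume $m$. In the same way,
\[
0\le\big(2\ell(\tau-\tau_m)+Cr^3\big)\,|D_\tau\setminus E|\,,
\]
and so $D_{\tau_m-Cr^3}\subset E$. Since $\tau_m=r^2+O(r^4)$, this proves \eqref{sandwich}.

\medskip\noindent{\it Step three}: We prove \eqref{expansion}. Apply \eqref{cut2} to $E$ and \eqref{fill2} to $E\cap D_{\tau_m}$, both with $\tau=\tau_m$. Since $|E\setminus D_{\tau_m}|=|D_{\tau_m}\setminus E|\le m$, we get
\[
\G(D_{\tau_m})-Cr^3m\le\gamma(m)\le\G(D_{\tau_m})\,.
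\]
For $\tau<\tau'$, the same two inequalities give
\[
\mu(\tau)-Cr^3\le\frac{\G(D_{\tau'})-\G(D_\tau)}{|D_{\tau'}|-|D_\tau|}\le\mu(\tau')+Cr^3\,.
\]
Summing over fine partitions of $[0,\tau_m]$ and integrating by parts, we find
\[
\G(D_{\tau_m})=\mu(\tau_m)\,m-2\ell\int_0^{\tau_m}|D_\tau|\,d\tau+O(r^3m)\,.
\]
Since $|D_\tau|=(1+O(r^2))\,m\,(\tau/r^2)^{(n+3)/2}$, this is \eqref{expansion}.
\end{proof}

\end{document}
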